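\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hex}{\mathbb H}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{Extremal graphs without cycles of length $\ell$ modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Erd\H{o}s asked for the maximum size of an $n$-vertex graph with no cycle of length $\ell$ modulo $k$, where this residue class contains an even number. We treat all such classes at once. We prove that, for large $n$, the maximum is a linear function with rational slope plus a periodic term, and that this formula can be computed from $\ell$ and $k$. Except possibly when $k>\ell\ge3$ are both odd, the extremal graphs have bounded treewidth and are exactly the graphs generated by a finite, computable list of rules. A description of this kind was recently obtained by Hu and Zhang for cycles of length $0$ modulo $4$. We also show that the optimal density for $2$-connected graphs is always rational and computable.
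\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are simple and, apart from the hexagonal lattice, finite. We write $v(G)$, $e(G)$ and $\tw(G)$ for the order, size and treewidth of $G$. Given $k\ge2$ and $L\subseteq\Z_k$, let $\mathcal C_L$ be the family of cycles whose length modulo $k$ lies in $L$. For $L=\{\ell\}$ with $0\le\ell<k$, we write $\mathcal C_{\ell\bmod k}$. The largest size of an $n$-vertex graph with no subgraph in $\mathcal C_L$ is $\ex(n,\mathcal C_L)$, and the graphs attaining it are \emph{extremal}. We always assume that $L\ne\Z_k$ and that $L$ contains the residue of an even integer. Without the second assumption, every bipartite graph is $\mathcal C_L$-free.

Burr and Erd\H{o}s~\cite{Erdos} conjectured, and Bollob\'as~\cite{Bollobas} proved, that $\ex(n,\mathcal C_{\ell\bmod k})$ is linear in $n$. Erd\H{o}s then asked for the optimal constant $c_{\ell,k}$ and for the exact extremal number. The constants are known for $k\le4$; see~\cite{CS,BLPZ,GLMX,GLSTVZ} and the account in~\cite{BGLP}. Bai, Grzesik, Li and Prorok~\cite{BGLP} settled the residues $0$ and $2$ for odd $k$ and stated four conjectures on other classes. Ueoro~\cite{Ueoro} determined the extremal number for $L=\{0,3,4\}\subseteq\Z_6$. The case $0$ modulo $4$ shows that the answer can be hard to guess.

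\begin{theorem}[Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{GLSTVZ}]\label{thm:known}
For every $n\ge1$,
\[
\ex(n,\mathcal C_{0\bmod4})=\left\lfloor\tfrac{19}{12}(n-1)\right\rfloor .
\]
\end{theorem}

Chu, Park and Ryu~\cite{CPR} showed that the constant drops to $3/2$ for $2$-connected graphs, and the $2$-connected problem is now solved for all $k\le4$~\cite{BCLPR}. Answering a question of Li, Pan and Shi~\cite{LPS}, Hu and Zhang~\cite{HZ} described the extremal graphs in Theorem~\ref{thm:known}. These graphs arise from finitely many initial graphs by a few operations, subject to a bound on a linear deficit.

A closed formula for all residue classes cannot be expected at present. Indeed, Sudakov and Verstra\"ete~\cite{SV} proved that $c_{\ell,k}$ has the order of $\ex(k,C_\ell)/k$ for $3\le\ell<k$, and this order is unknown for most even $\ell$. One can still ask whether the answer always has the form found for $0$ modulo $4$, and whether it can always be determined.

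\begin{problem}\label{prob:main}
Is $\ex(n,\mathcal C_{\ell\bmod k})$ always given, for large $n$, by a rational linear function and a periodic term? Do the extremal graphs have a finite recursive description? Is there a procedure that finds both from $\ell$ and $k$?
\end{problem}

To our knowledge, it was not known that $c_{\ell,k}$ is rational or computable, nor that $\ex(n,\mathcal C_{\ell\bmod k})=c_{\ell,k}n+O(1)$. Our first result answers the numerical part of Problem~\ref{prob:main} for every set of residues.

\begin{theorem}\label{thm:number}
There are a rational number $c_L$, positive integers $p,n_0$ and a function $\delta:\Z_p\to\mathbb Q_{\ge0}$ such that $\ex(n,\mathcal C_L)\le c_L(n-1)$ for all $n\ge1$, and
\[
\ex(n,\mathcal C_L)=c_L(n-1)-\delta(n\bmod p)\qquad(n\ge n_0).
\]
An algorithm computes $c_L,p,n_0$ and $\delta$ from $k$ and $L$.
\end{theorem}

Let $2t+2$ be the length of a shortest even cycle in $\mathcal C_L$. The graphs $K_{t,n-t}$ show that $c_L\ge t$. Our second result describes the extremal graphs. A \emph{finite scheme}, defined precisely in Definition~\ref{def:scheme}, is a finite list of rules for building graphs from $K_1$ and $K_2$ by gluing along boundedly many vertices.

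\begin{theorem}\label{thm:graphs}
Suppose that $c_L>t$, or that $L$ contains $0$ or $2$. Then the extremal $\mathcal C_L$-free graphs have bounded treewidth, and they are exactly the graphs generated by a finite scheme. The bound and the scheme can be computed from $k$ and $L$.
\end{theorem}

If a shortest cycle in $\mathcal C_L$ is even, then $K_{2t+1}$ gives $c_L\ge t+\frac12$. Hence Theorem~\ref{thm:graphs} applies to every $\mathcal C_{\ell\bmod k}$ under consideration, except possibly when $k>\ell\ge3$ are both odd. In particular, it covers all even moduli. We do not classify the extremal graphs in the remaining case. There $c_L=t$, and $K_{t,n-t}$ is conjectured to be the only extremal graph for $n\ge k+\ell$~\cite{BGLP}.

Our third result concerns $2$-connected graphs.

\begin{theorem}\label{thm:two}
There are rational numbers $c_L^*$ and $\kappa^*$, computable from $k$ and $L$, such that every $2$-connected $\mathcal C_L$-free graph $G$ satisfies $e(G)\le c_L^*v(G)+\kappa^*$, and infinitely many such graphs satisfy $e(G)\ge c_L^*v(G)-\kappa^*$.
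\end{theorem}

By Theorem~\ref{thm:number}, each of the four bounds conjectured in~\cite{BGLP} can be decided, for given $\ell,k$ and all $n$, by a finite computation. The computation is far too long to carry out, and we do not evaluate any new constant.

When $0\in L$, all $\mathcal C_L$-free graphs have bounded treewidth by a theorem of Thomassen~\cite{Thomassen}, and our theorems follow by standard finite-state methods~\cite{CE}. The difficulty lies in the case $0\notin L$, where every graph has a $\mathcal C_L$-free subdivision. We show that a $\mathcal C_L$-free graph of large treewidth contains many pieces that can be repeated arbitrarily often without creating a forbidden cycle. Such pieces are never denser than the optimum, so they may be deleted. The closest result of the same type that we know is the theorem of Kapadia and Norin~\cite{KN} that minor-closed classes have rational density. Adjusting a length by means of a theta graph is an idea used by Lyngsie and Merker~\cite{LM}. Closing paths into a cycle through a wall is standard in the study of group-labelled graphs; see~\cite{TY}.

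Section~\ref{sec:prelim} contains the structural lemmas. Theorems~\ref{thm:number} and~\ref{thm:graphs} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

We fix $k$ and $L$, and abbreviate $\mathcal C_L$-free to \emph{free}. The length of a path or cycle $P$ is $|P|$, and congruences are modulo $k$. Every constant below can be computed from $k$, $L$ and its stated parameters. The words ``sufficiently large'' are used in this effective sense.

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $\rho_G(S)$ be the number of edges with at least one end in $S$. We call $S$ \emph{connected} if $G[S]$ is connected. Let $G\langle S\rangle$ be the graph on $S\cup N(S)$ formed by these $\rho_G(S)$ edges. The graph $G\langle S\rangle^n$ is obtained from $n$ disjoint copies of $G\langle S\rangle$ by identifying all copies of each vertex of $N(S)$.

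\begin{definition}
A set $S\subseteq V(G)$ is \emph{repeatable} in $G$ if $G\langle S\rangle^n$ is free for every $n$.
\end{definition}

If $S$ is repeatable in $G$ and $A\subseteq V(G)$, then $S\setminus A$ and the vertex set of each component of $G[S\setminus A]$ are repeatable in $G-A$. This holds because the graphs to be tested are subgraphs of $G\langle S\rangle^n$.

The hexagonal lattice $\Hex$ has vertex set $\Z^2$. Its edges are all pairs $(x,y)(x+1,y)$, and the pairs $(x,y)(x,y+1)$ with $x+y$ even. A \emph{zero wall} of side $r$ is a subdivision $W$ of $\Hex[\{1,\dots,r\}^2]$ in which every edge is replaced by a path of length divisible by $k$. These paths are the \emph{segments} of $W$. The original vertices are its \emph{nails}, and we identify them with points of $\Z^2$. Unless stated otherwise, distances between nails are measured in the maximum norm.

Every path of $W$ between two nails has length $0$ modulo $k$. For $r\ge10$, the graph $W$ is $2$-connected apart from at most four pendant segments ending at corners. This remains true after deleting the interior of one segment at distance at least $5$ from the sides.

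We use Menger's theorem, K\"onig's theorem and the following two results.

\begin{lemma}[Thomassen~\cite{Thomassen}]\label{lem:wall}
For every $r$, each graph of sufficiently large treewidth contains a zero wall of side $r$.
\end{lemma}

\begin{lemma}[Gallai~\cite{Gallai}]\label{lem:gallai}
Let $A\subseteq V(G)$ and $m\ge1$. Either $G$ has $m$ vertex-disjoint paths, each joining two distinct vertices of $A$, or some set of at most $2m-2$ vertices meets all such paths.
\end{lemma}

Until Corollary~\ref{cor:sets}, $W$ is a zero wall in a graph $G$. Each vertex $q$ of $W$ has a \emph{position} $\pi(q)$. A nail is its own position, and the internal vertices of a segment all have one fixed end of that segment as their position.

A \emph{region} is a set $\Omega=\Sigma\setminus F$, where $\Sigma$ is the set of nails in an axis-parallel square within the wall. The elements of $F\subseteq\Sigma$ are the \emph{holes}. The graph $W_\Omega$ consists of the nails in $\Omega$ and the segments with both ends in $\Omega$. A family $(T_i)_{i\in I}$ of sets of nails is \emph{$m$-spaced} in $\Omega$ if $|I|\ge m$ and the sets have distance at least $m$ from one another and from $\Z^2\setminus\Omega$.

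A \emph{handle} is a path $P$ in $G$ whose two distinct ends lie in $\Omega$ and whose other vertices do not. It \emph{uses} a segment of $W_\Omega$ if it contains an internal vertex of that segment. Its \emph{support} consists of its ends and the ends of the segments it uses. The handle is \emph{$d$-proper} if
\begin{enumerate}[label=\rm(\roman*)]
\item each end of $P$ is within distance $d$ of at most two used segments, and
\item whenever two segments at an end of $P$ are used, the third segment at that nail does not join the ends of $P$.
\end{enumerate}

\begin{lemma}\label{lem:link}
For every $m$ there is $d$ with the following property. Let $\Omega$ have at most $m$ holes, and let $P_1,\dots,P_h$ be vertex-disjoint $d$-proper handles, where $h\ge1$. Suppose that their supports contain at most $m$ nails in total, and have distance at least $d$ from one another and from $\Z^2\setminus\Omega$. Then $G$ has a cycle of length congruent to $|P_1|+\dots+|P_h|$.
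\end{lemma}

\begin{proof}
Put $g=30\cdot2^m$ and $d=(2m+3)g$. Mark the holes, the nails of the supports and two opposite corners of $\Sigma$. Split the first coordinates of the marked points into groups at all gaps larger than $g$. Enlarge the interval spanned by each group by $10$ in both directions, staying within $\Sigma$. Divide each gap between consecutive enlarged intervals into exactly $3\cdot2^m-1$ intervals of at least two integers. Do the same for the second coordinates.

The products of these intervals are called \emph{boxes}. They are the vertices of a rectangular grid $\Gamma$, whose rows and columns we number from $0$. Both indices of a box with a marked point are divisible by $3\cdot2^m$. Every other box induces a connected subgraph of $\Hex$ and meets no hole or used segment. Neighboring boxes are joined by an unused segment of $W_\Omega$.

Consider a box containing an end of a handle. Its diameter is less than $d$. Hence it is not on the boundary of $\Gamma$, it contains no hole and no nail of another support, and it contains at most two used segments. Let $\Hex'$ be $\Hex$ without the corresponding edges. Choose a cycle $C$ of $\Hex$ in the box that surrounds the marked points, with two disjoint paths running outside $C$ from $C$ to the left and right neighboring boxes.

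A single vertex of $\Hex$ is left by three edges. A finite set of at least two vertices is left by at least four: each row that it meets gives two, and a set within one row also has two vertical edges. So a single end in the box can be joined to $C$ in $\Hex'$. Suppose that the box contains both ends $s,s'$, and that one vertex $z$ meets all paths from $\{s,s'\}$ to $C$ in $\Hex'$. Let $A$ be the finite set of vertices reachable from $\{s,s'\}\setminus\{z\}$ in $\Hex'-z$. If $z$ had two $\Hex'$-neighbors in $A$, then at most three edges of $\Hex$ would leave $A\cup\{z\}$. Therefore at most three edges leave $A$. It follows that, say, $A=\{s\}$ and $z=s'$, that two segments at $s$ are used, and that the third ends at $s'$. This contradicts (ii). Thus $s,s'$ have disjoint paths to $C$. These continue disjointly to the left and right neighboring boxes, in some order.

For each end, draw in $\Gamma$ a horizontal path of length $2^m$ from its box, in the direction in which that end leaves. A single end leaves to the left. Call the other end of this path its \emph{tip}. These paths form a forest $T$. Orient the handles. We join the tip of the last vertex of $P_i$ to the tip of the first vertex of $P_{i+1}$, for $i=1,\dots,h$ in turn, with indices modulo $h$. Each new path is added to $T$, which remains a forest until the last step.

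Let $\Gamma_j$ be the union of the rows and columns of $\Gamma$ with indices divisible by $2^j$. Suppose that $j\ge1$, that $T$ is a union of sides of faces of $\Gamma_j$, and that $T$ avoids the boundary. This holds initially with $j=m$. Since $T$ is a forest, one can move between any two bounded faces of $\Gamma_j$ through bounded faces, crossing only sides outside $T$. Leave one tip along a side outside $T$, stopping at its midpoint. Then pass through centers of faces and midpoints of sides, and reach the other tip in the same way. This gives a path in $\Gamma_{j-1}$ whose interior avoids $T$, the boundary and all boxes with marked points. As $h\le m$, all connections can be made.

The resulting paths of boxes yield disjoint paths of $W_\Omega$, made of unused segments, that join the handles into a cycle. Each joining path has length $0$ modulo $k$.
\end{proof}

\begin{lemma}\label{lem:tree}
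Let $p_1,\dots,p_K$ be vertices of a connected graph, not necessarily distinct, where $K\ge2m^3$ and $m\ge2$. Then there are either $m$ vertex-disjoint paths joining pairs $p_i,p_j$ with $2m$ distinct indices in total, or $m$ paths from vertices $p_i$ with distinct indices to one vertex $z$, any two of which meet only in $z$.
\end{lemma}

\begin{proof}
If a vertex is listed $m$ times, take trivial paths at it. Otherwise at least $2m^2$ distinct vertices are listed. Take a minimal tree containing them, so that all its leaves are listed. A vertex of degree at least $m$ gives the second outcome. If there is none, root the tree and choose a lowest vertex whose subtree contains two listed vertices. This subtree contains at most $m$ listed vertices. Join two of them in it, delete the subtree, and repeat until $m$ paths have been found.
\end{proof}

The next lemma continues many paths either to well-separated places on the wall or to one common vertex.

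\begin{lemma}\label{lem:extend}
For all $m\ge5$ and $f\ge0$ there is $M$ with the following property. Let $\Omega$ have at most $f$ holes, and let $(T_i)_{i\in I}$ be $M$-spaced in $\Omega$, with $|T_i|\le3$. Let $X_i$ $(i\in I)$ be disjoint connected sets with
\[
\varnothing\ne\pi\bigl(X_i\cap V(W_\Omega)\bigr)\subseteq T_i ,
\]
and put $X=\bigcup_{i\in I}X_i$. For at least half of the indices $i$, let a vertex $p_i\in N(X_i)\cap(X\cup V(W_\Omega))$ be given.

Then there are a region $\Omega'\subseteq\Omega$ with at most $f+3$ holes, a set $I'$ of these indices, and paths $P_i$ $(i\in I')$ as follows. Each $P_i$ starts at $p_i$, has its vertices in $X\cup V(W_\Omega)$, and avoids $\bigcup_{j\in I'}X_j$. Moreover, one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item The paths are vertex-disjoint, and $P_i$ meets $W_{\Omega'}$ exactly in its last vertex $q_i$. Either $q_i=p_i$ or $q_i\in X$. The family $(T_i\cup\{\pi(q_i)\})_{i\in I'}$ is $m$-spaced in $\Omega'$.
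\item The paths avoid $W_{\Omega'}$, end at one vertex $z$, and are otherwise disjoint. The family $(T_i)_{i\in I'}$ is $m$-spaced in $\Omega'$. If no $p_i$ lies in $X$, then the paths lie in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{margin} is the set of nails of $\Sigma$ at distance less than $m$ from $\Z^2\setminus\Sigma$. The following connected graphs are called \emph{targets}:
\begin{enumerate}[label=\rm(\arabic*)]
\item the graphs $G[X_j]$;
\item for $x\in\Omega$, the subgraph of $W_\Omega$ induced by the vertices with position $x$;
\item the components of the subgraph of $W_\Omega$ induced by the vertices with position in the margin.
\end{enumerate}
The margin is connected in $\Hex$, so there are at most $2f+1$ targets of the third kind. Put $K=2m^3+1$.

Suppose that a target $Y$ contains $p_i$ for at least $K$ indices. According to its kind, form $\Omega'$ by deleting $T_j$, $x$ or the margin from $\Omega$. Then $Y$ avoids $W_{\Omega'}$. After discarding at most one index, the sets $T_i$ are $m$-spaced in $\Omega'$ and the sets $X_i$ avoid $Y$. Apply Lemma~\ref{lem:tree} in $Y$. Its second outcome gives (b). In its first outcome, keep one index $i$ from each pair $i,j$. Continue the path from $p_j$ into $X_j$, and inside $X_j$ until it first meets $W_{\Omega'}$. This gives (a).

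Now suppose that every target contains $p_i$ for fewer than $K$ indices, and put $\Omega'=\Omega$. If $p_i\in V(W_\Omega)$, let $P_i$ be trivial. Otherwise $p_i$ lies in some $X_j$, and we take a shortest path in $G[X_j]$ from $p_i$ to $W_\Omega$. Each nail equals $\pi(q_i)$ for fewer than $2K$ indices, and fewer than $(2f+1)K$ of these positions lie in the margin. So a number of indices bounded in terms of $m,f$ have $\pi(q_i)$ at distance less than $m$ from $\Z^2\setminus\Omega$. Discard them.

Say that $i$ and $i'$ conflict if $T_i\cup\{\pi(q_i)\}$ and $T_{i'}\cup\{\pi(q_{i'})\}$ have distance less than $m$, if $p_i\in X_{i'}$ or $p_{i'}\in X_i$, or if $p_i,p_{i'}$ lie in the same $X_j$. The number of conflicts of each index is bounded in terms of $m$. For large $M$, there are $m$ indices with no conflict between them, and these satisfy (a).
\end{proof}

Let $Z\subseteq V(G)$. Suppose that nonempty sets $S_i$ and pairs of distinct vertices $v_i,a_i$ satisfy $N(S_i)\subseteq Z\cup\{v_i,a_i\}$, and that $Z$, the sets $S_i$ and the sets $\{v_i,a_i\}$ are pairwise disjoint. For each pair of vertices in $Z\cup\{v_i,a_i\}$, record the residues of the paths between them whose interior is nonempty and lies in $S_i$. Two indices $i,j$ are \emph{alike} if their records agree under $v_i\mapsto v_j$ and $a_i\mapsto a_j$. There are at most $2^{k(|Z|+2)^2}$ classes. We also use this notion, and the next lemma, with the vertices $a_i$ omitted.

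\begin{lemma}\label{lem:alike}
Let $J$ be a set of $|Z|+2$ indices that are all alike to $i$, and let $C$ be a cycle of $G\langle S_i\rangle^n$. Then $G$ contains either a cycle of length congruent to $|C|$, or one or two vertex-disjoint paths of total length congruent to $|C|$. In the second case, their ends are zero or two vertices $v_j$ and zero or two vertices $a_j$, with $j\in J$. Their internal vertices lie in $Z\cup\bigcup_{j\in J}S_j$, and each set $S_j\cup\{v_j,a_j\}$ meets at most one of the paths.
\end{lemma}

\begin{proof}
If $C$ contains at most one vertex of $N(S_i)$, then it lies in one copy of $G\langle S_i\rangle$, which is a subgraph of $G$. Otherwise the vertices of $N(S_i)$ cut $C$ into at most $|Z|+2$ paths, each with nonempty interior in one copy of $S_i$. Replace them by corresponding paths with the same residues through distinct sets $S_j$, $j\in J$. The new paths still meet at the vertices of $Z$. The cycle is broken only where it passed through $v_i$ or $a_i$.
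\end{proof}

An \emph{ear} in $\Omega$ is a path from a nail $v\in\Omega$ to another vertex $q$ of $W_\Omega$, with no internal vertex in $W_\Omega$. It may be a single edge of $W$. Its \emph{lead} is the neighbor of $v$ on it. A family of ears is \emph{$M$-spaced} if the ears are vertex-disjoint and the sets $\{v,\pi(q)\}$ are $M$-spaced. From now on,
\[
b=k^4+2 .
\]
The following lemma is the main step. It is important that $b$ does not depend on $m$.

\begin{lemma}\label{lem:ears}
For every $m$ there is $M$ with the following property. Let $G$ be free and contain an $M$-spaced family of ears in a region with at most three holes. Then $G$ has $m$ disjoint connected repeatable sets $S$, each of which contains the lead of one of the ears, contains no nail, and satisfies $|N(S)|\le b$. If $G$ is $2$-connected, then so is $G-S$ for each of these sets.
\end{lemma}

\begin{proof}
Let the ear $E_i$ run from $v_i$ to $q$, with lead $u_i$. Choose a segment $R_i$ containing $q$, with ends $y_i,v_i'$, such that $q\ne y_i$ and $y_i$ is closer to $v_i$ than $v_i'$ in the graph distance of $\Hex$. This is possible because $\Hex$ is bipartite and $q\ne v_i$. In particular,
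\begin{equation}\label{eq:far}
v_i'\ne v_i,\quad\text{and }v_i'\text{ is adjacent to }v_i\text{ in }\Hex\text{ only if }y_i=v_i .
\end{equation}
Put $T_i=\{v_i,y_i,v_i'\}$, $X_i=V(E_i\cup R_i)\setminus\{v_i,y_i\}$ and $Z=\varnothing$.

We perform at most $k^4$ rounds. In each round the index set and the region $\Omega$ shrink, while $Z$ and the surviving sets $X_i$ grow. The following properties are maintained.
\begin{enumerate}[label=\rm(I\arabic*)]
\item The sets $X_i$ are disjoint and connected, $u_i\in X_i$, and $X_i\cap V(W_\Omega)=V(R_i)\setminus\{y_i\}$.
\item The set $Z$ avoids $W_\Omega$ and every $X_i$. Each vertex of $Z$ has a neighbor in every $X_i$.
\end{enumerate}
A round uses Lemma~\ref{lem:extend} at most once and the pigeonhole principle on at most $k^3$ classes. There are never more than $3k^4+3$ holes. Choosing $M$ large therefore makes the final family $m'$-spaced for any $m'$ prescribed in terms of $m$ and $k$.

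\medskip\noindent\emph{One round.}
While some vertex outside $Z\cup V(W_\Omega)\cup\bigcup_jX_j$ has a neighbor in some $X_i$, add it to one such $X_i$. The \emph{exits} of $X_i$ are the vertices of $N(X_i)\setminus(Z\cup\{v_i\})$. They now all lie in $V(W_\Omega)\cup\bigcup_jX_j$. An \emph{escape} is a path that starts in $X_i$, ends at $v_i'$ or at an exit of $X_i$, and has all vertices except its last in $X_i\setminus\{v_i'\}$.

Fix a $(u_i,v_i')$-path in $G[X_i]$. Let $a_i$ be its last vertex that lies on every escape from $u_i$. Let $S_i$ be the vertex set of the component of $G[X_i]-a_i$ containing $u_i$, with $S_i=\varnothing$ if $a_i=u_i$. Then $S_i$ does not contain $v_i'$ and is adjacent to no exit, so
\begin{equation}\label{eq:boundary}
N(S_i)\subseteq Z\cup\{v_i,a_i\}.
\end{equation}
Let $A_i$ be a $(v_i,a_i)$-path that begins with $v_iu_i$ and has its interior in $S_i$.

If $a_i=v_i'$ for at least half of the indices, keep only these, let $B_i$ be the trivial path at $v_i'$, and stop. Otherwise consider the indices with $a_i\ne v_i'$. No vertex other than $a_i$ lies on all escapes from $a_i$, by the choice of $a_i$. Apply the augmenting-path form of Menger's theorem to the rest of the fixed path. It gives two escapes $B_i,C_i$ from $a_i$ that meet only in $a_i$, where $B_i$ ends at $v_i'$ and $C_i$ ends at an exit $p_i$. Both avoid $S_i$ by \eqref{eq:boundary}. Apply Lemma~\ref{lem:extend}, replace $I,\Omega$ by $I',\Omega'$, and extend $C_i$ by $P_i$.

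In outcome (a), the path $C_i$ now ends at a vertex $q_i$ of $W_\Omega$ outside $X_i\cup\{v_i\}$. If $q_i$ is a nail, put $v_i''=q_i$. Otherwise $q_i$ is internal to a segment $R_i'\ne R_i$. Let $v_i''$ be an end of $R_i'$ outside $T_i$, if there is one. If there is none, \eqref{eq:far} shows that $R_i'$ joins $v_i$ to $y_i$, and we put $v_i''=y_i$. Extend $C_i$ along $R_i'$ to $v_i''$. In this outcome we stop.

In outcome (b), add $V(P_i)\setminus\{z\}$ to $X_i$ and add $z$ to $Z$. Properties (I1) and (I2) persist, and we go on to the next round unless $k^4$ rounds have been completed.

At the end of each round, including the last, we pass to a subfamily in which the lengths of $A_i,B_i$ and, when defined, $C_i$ have fixed residues $\alpha,\beta,\gamma$.

\medskip\noindent\emph{Choice of a round.}
If the last round did not have outcome (b), we choose it. Otherwise $k^4$ rounds had outcome (b), and $k$ of them have the same triple $(\alpha,\beta,\gamma)$. We then choose the earliest of these $k$ rounds. From now on, $S_i,a_i,\alpha,\beta$ refer to the chosen round, and $Z^*$ is the value of $Z$ at its start. Only indices that survive all rounds are used, and $\Omega$ is the final region. Thus \eqref{eq:boundary} holds with $Z^*$, and $|Z^*|+2\le b$. Fix the number $d$ given by Lemma~\ref{lem:link} for the parameter $5(b+3k)$, and take $m'>d+2$.

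\smallskip\noindent\emph{Claim. Let $1\le x\le k$, and let $J$ be a set of at most $b$ indices. Each of $2x\alpha$ and $2x\beta$ is congruent to the total length of a family of vertex-disjoint $d$-proper handles avoiding $Z^*$. The handles are built from at most $3k$ indices outside $J$, and different handles use different indices. The family for $2x\alpha$ is nonempty.}

\smallskip
Each path $A_i\cup B_i$ is a $d$-proper handle of residue $\alpha+\beta$, since it uses no segment other than $R_i$. If we stopped with $a_i=v_i'$, then $\beta=0$ and these handles suffice.

In the other cases we construct $k$ disjoint \emph{tripods}, each consisting of three paths from one vertex to three distinct nails and otherwise disjoint. If we stopped in outcome (a), we take $A_i\cup B_i\cup C_i$ for $k$ indices. Any two of its three paths form a handle using at most $R_i$ and $R_i'$. To check (ii), suppose that these segments meet at a nail $s\in\{v_i,v_i',v_i''\}$. Then $s=v_i'$, or $s=y_i=v_i$, or $s=y_i=v_i''$. In each case \eqref{eq:far} and the choice of $v_i''$ show that any member of $\{v_i,v_i',v_i''\}$ adjacent to $s$ in $\Hex$ is joined to $s$ by $R_i$ or $R_i'$. So the handle is $d$-proper.

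If all rounds had outcome (b), we take one tripod from each of the $k$ rounds with the same triple, using two new indices $i,j$ each time. In the notation of that round, its paths are $A_i$, $B_i$ and $C_i\cup C_j\cup B_j$. The last one passes through the vertex $z$ of that round and ends at $v_j'$. The tripod lies in $X_i\cup X_j\cup\{v_i,z\}$. The $k$ vertices $z$ are distinct and lie outside $Z^*$, so the tripods are disjoint and avoid $Z^*$. Their handles use at most the segments $R_i,R_j$, which are far apart, and hence are $d$-proper.

In both cases, all $k$ tripods have the same residues $\alpha,\beta,\gamma'$ for some $\gamma'$. Now
\[
2x\alpha\equiv x(\alpha+\beta)+x(\alpha+\gamma')+(k-x)(\beta+\gamma').
\]
So we take one handle from each tripod, together with $x$ handles $A_i\cup B_i$ for further indices. Exchanging $\alpha$ and $\beta$ gives $2x\beta$. This proves the claim.

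\smallskip
All supports lie within distance $1$ of the sets in the final spaced family, so Lemma~\ref{lem:link} applies to these handles. If $S_i$ were empty, then $\alpha=1$. The claim would give a cycle of every even residue, and $G$ would not be free. Hence $u_i\in S_i$.

\medskip\noindent\emph{Repeatability.}
Keep a largest class of indices that are alike with respect to $Z^*$. Let $C$ be a cycle of $G\langle S_i\rangle^n$. It is enough to find a cycle of $G$ with length congruent to $|C|$. Apply Lemma~\ref{lem:alike} with a set $J$ of $|Z^*|+2$ indices, and suppose that it gives one or two paths. Extend each end $a_j$ along $B_j$ to $v_j'$. The results are disjoint handles that use only segments $R_j$ with $j\in J$, so they are $d$-proper. Their total length is congruent to $|C|$ or to $|C|+2\beta$. In the second case, add the handles of total residue $2(k-1)\beta$ supplied by the claim. Lemma~\ref{lem:link} now gives the required cycle. Thus $S_i$ is repeatable.

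\medskip\noindent\emph{The remaining properties.}
By (I1), the set $S_i$ meets $W_\Omega$ only in internal vertices of $R_i$. Any component of $W[S_i\cap V(W)]$ not contained in $R_i$ therefore avoids $W_\Omega$, and it is not adjacent to $v_i$ in $W$. By \eqref{eq:boundary}, either it is adjacent in $W$ to $Z^*$, or its only neighbor in $W$ is $a_i$. In the second case it contains a corner. Discarding at most $3|Z^*|+4$ indices, we may assume that $S_i$ meets $W$ only in internal vertices of $R_i$. In particular, $S_i$ contains no nail.

Finally, let $G$ be $2$-connected. Let $W'$ be the $2$-connected graph obtained from $W$ by removing the interior of $R_i$ and the pendant parts at the corners. It lies in $G-S_i$ and contains $v_i$. Either $a_i=v_i'$, or two paths of a tripod join $a_i$ to distinct nails of $W'$ while avoiding $S_i$. By (I2), each vertex of $Z^*$ has paths to $W'$ through two other sets $X_j$. Hence, for every vertex $x$ of $G-S_i$, the set $N(S_i)\setminus\{x\}$ lies in one component of $G-S_i-x$. Since $G-x$ is connected, there is no other component. So $G-S_i$ is $2$-connected.
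\end{proof}

The next lemma applies to arbitrary edges at nails.

\begin{lemma}\label{lem:edges}
There is $N$ with the following property. Let $G$ be free, and let $v_1u_1,\dots,v_Nu_N$ be a matching in $G$, where the $v_i$ are nails that are $N$-spaced in the region of all nails. Then some $u_i$ lies in a repeatable set that contains no nail.
\end{lemma}

\begin{proof}
Let $M_1\ge5$ satisfy Lemma~\ref{lem:ears} for $m=1$, and let $M_2$ satisfy Lemma~\ref{lem:extend} for $m=M_1$ and $f=0$.

Suppose first that, for $M_2$ indices, there are vertex-disjoint ears $E_i$ beginning with $v_iu_i$. Let $p_i$ be the last vertex of $E_i$, and apply Lemma~\ref{lem:extend} with $X_i=V(E_i)\setminus\{p_i\}$ and $T_i=\{v_i\}$. The vertices $p_i$ are distinct and lie outside $X$. Outcome (b) would therefore give a vertex of degree at least $4$ in $W$. So (a) holds. The paths $E_i\cup P_i$ form an $M_1$-spaced family of ears in $\Omega'$, and Lemma~\ref{lem:ears} applies.

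Now suppose that there are no such $M_2$ ears. Then fewer than $M_2$ vertices $u_i$ lie on $W$, and we discard their indices. A path in $G-V(W)$ between $u_i$ and $u_j$ extends to an ear from $v_i$ to $v_j$. By Lemma~\ref{lem:gallai}, there is a set $Z_1$ of fewer than $2M_2$ vertices outside $W$ such that the vertices $u_i\notin Z_1$ lie in distinct components of $G-V(W)-Z_1$. Let $S_i$ be the vertex set of the component containing $u_i$.

Form a bipartite graph by joining the index $i$ to each vertex of $V(W)\setminus\{v_i\}$ with a neighbor in $S_i$. A matching of size $3M_2$ would give ears with disjoint interiors, distinct first vertices and distinct last vertices. Each would meet at most two of the others, so $M_2$ of them would be disjoint. By K\"onig's theorem, after discarding fewer than $3M_2$ indices, there is a set $Z_2\subseteq V(W)$ with $|Z_2|<3M_2$ and
\[
N(S_i)\subseteq Z_1\cup Z_2\cup\{v_i\}.
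\]
Make the positions of the vertices of $Z_2$ into holes. Discard the at most $|Z_2|$ indices for which $v_i$ has distance less than $N/2$ from a hole.

For large $N$, some class of alike indices has at least $|Z_1|+|Z_2|+2$ members. Let $i$ belong to it, and let $C$ be a cycle of $G\langle S_i\rangle^n$. Lemma~\ref{lem:alike} gives a cycle of $G$ with the residue of $C$, or a handle with that residue between two of the nails $v_j$. This handle uses no segment, so Lemma~\ref{lem:link} closes it into a cycle with the same residue. Hence $S_i$ is repeatable.
\end{proof}

\begin{corollary}\label{cor:sets}
For every $m$ there is $g(m)$ such that each free graph $G$ with $\tw(G)\ge g(m)$ has $m$ disjoint nonempty connected repeatable sets $S$ with $|N(S)|\le b$. If $G$ is $2$-connected, then so is $G-S$ for each of them.
\end{corollary}

\begin{proof}
Take a large zero wall by Lemma~\ref{lem:wall}. Choose many well-separated nails far from its sides, and one edge of the wall at each. These edges are ears, and Lemma~\ref{lem:ears} applies.
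\end{proof}

We finish with the standard finite-state description of graphs of bounded treewidth; see~\cite{CE}. For $w\ge1$, a \emph{$w$-graph} is a graph in which some vertices carry distinct labels from $\{0,\dots,w\}$. The \emph{seeds} are the copies of $K_1$ and $K_2$ with all vertices labelled. There are two operations.
\begin{enumerate}[label=\textbf{G\arabic*.}]
\item Take disjoint copies of two $w$-graphs such that no pair of labels is adjacent in both, and identify the vertices with equal labels.
\item Erase one label.
\end{enumerate}
The unlabelled graphs obtainable from the seeds are exactly the nonempty graphs of treewidth at most $w$.

The \emph{type} of a free $w$-graph $H$ consists of the following data.
\begin{enumerate}[label=\rm(\roman*)]
\item The labels present, the adjacent pairs of labels, and $\min\{v(H),3\}$.
\item The set of records of all unions of vertex-disjoint paths with labelled ends. To obtain a record, cut the paths at their labelled vertices, and list the end labels and the residue of each part.
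\item The set of records of all $A\subseteq V(H)$ with $|A|\le1$. A record states $|A|$, the label in $A$ if there is one, the partition of the other labels by the components of $H-A$, and whether $H-A$ has zero, one or more components without a label.
\end{enumerate}
There are finitely many types. A cycle created by G1 is the union of two systems of paths as in (ii), one from each input. Hence the types of the inputs determine whether the output is free. They also determine its type, since path systems and components of the output are assembled from those of the inputs. Finally, the type determines whether a graph is $2$-connected. All types obtainable from the seeds, and the effect of G1 and G2 on them, can be computed by keeping one graph of each type until no new type appears.

Let $\ex_w(n)$ be the largest size of a free $n$-vertex graph of treewidth at most $w$.

\begin{lemma}\label{lem:finite}
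For every $w\ge2$ the following hold, and all the data can be computed.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a rational number $c_w$ such that $c_w(n-1)-\ex_w(n)$ is nonnegative and eventually periodic.
\item There are rational numbers $c_w^*,\kappa_w^*$ such that every $2$-connected free graph $G$ with $\tw(G)\le w$ has $e(G)\le c_w^*v(G)+\kappa_w^*$, and infinitely many of them have $e(G)\ge c_w^*v(G)-\kappa_w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the types as the nonterminals of a context-free grammar. Each use of G2 produces a letter counting a vertex, and each seed $K_2$ produces a letter counting an edge. By Parikh's theorem~\cite{Parikh}, the letter counts of a context-free language form an effectively computable \emph{semilinear} set, that is, a finite union of sets $x_0+\mathbb Nx_1+\dots+\mathbb Nx_s$. Thus the pairs $(v(G),e(G))$ of free graphs with $\tw(G)\le w$ form such a set. So do the pairs of the $2$-connected ones.

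(i) Semilinear sets are effectively closed under Boolean operations and projections~\cite{GS}. Hence the graph of the function $\ex_w$ is semilinear. It follows that $\ex_w$ is eventually affine, with rational coefficients, on each residue class modulo some computable period. Since $\ex_w$ is nondecreasing, all slopes equal one number $c_w$. Identifying one vertex from each of $j$ copies of a graph gives $\ex_w(j(n-1)+1)\ge j\ex_w(n)$. Letting $j\to\infty$, we get $\ex_w(n)\le c_w(n-1)$.

(ii) The set is infinite, because $L\ne\Z_k$ and so there are arbitrarily long free cycles. Since $e(G)\le wv(G)$, every nonzero generator $x_j=(v,e)$ with $j\ge1$ has $v>0$. Let $c_w^*$ be the largest ratio $e/v$ of such a generator. Let $\kappa_w^*$ be the largest value of $|e-c_w^*v|$ over the base points $x_0=(v,e)$.
\end{proof}

\section{The general case}\label{sec:general}

Put $w_0=g(b+3)+b$ and $c=c_{w_0}$. We first show that large treewidth gives no gain in density.

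\begin{lemma}\label{lem:density}
Every nonempty free graph $G$ satisfies $e(G)\le c(v(G)-1)$. Every repeatable set $S$ in a graph $G$ satisfies $\rho_G(S)\le c|S|$.
\end{lemma}

\begin{proof}
We first prove the second assertion when $|N(S)|\le b$, by induction on $|S|$. The graph $H=G\langle S\rangle^2$ is free. If $\tw(H)<g(b+3)$, then $\tw(G[S])<g(b+3)$, and so $\tw(G\langle S\rangle^n)\le w_0$ for every $n$. Lemma~\ref{lem:finite} gives
\[
n\rho_G(S)\le c(n|S|+b),
\]
and we let $n\to\infty$.

Otherwise Corollary~\ref{cor:sets} gives $b+3$ disjoint connected repeatable sets in $H$, each with at most $b$ neighbors. At least three avoid the identified vertices, so two lie in the same copy of $S$. We denote this copy by $S$ and one of the two sets by $S'$. Then $\varnothing\ne S'\subsetneq S$. Since $H\langle S\rangle=G\langle S\rangle$, the set $S$ is repeatable in $H$. Hence the vertex sets $S_1,\dots,S_r$ of the components of $H[S\setminus S']$ are repeatable in $H-S'$, where each has at most $b$ neighbors. By induction,
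\begin{equation}\label{eq:split}
\rho_G(S)=\rho_H(S')+\sum_{j=1}^r\rho_{H-S'}(S_j)\le c|S| .
\end{equation}

If $G$ is free and $x\in V(G)$, then $V(G)\setminus\{x\}$ is repeatable and has at most one neighbor. This gives the first assertion. Applying the first assertion to $G\langle S\rangle^n$ and letting $n\to\infty$ gives the second for every repeatable $S$.
\end{proof}

Following~\cite{HZ}, we measure a nonempty free graph by its \emph{deficit}
\[
D(G)=c(v(G)-1)-e(G)\ge0 .
\]
Since $\ex(n,\mathcal C_L)\ge\ex_{w_0}(n)$, Lemma~\ref{lem:finite} gives a computable $\kappa$ such that $D(G)\le\kappa$ for every extremal graph $G$. Also $c\ge t$, because $K_{t,n-t}$ is free.

\begin{proposition}\label{prop:twins}
There is $w_1$ with the following property. Let $G$ be free, with $D(G)\le\kappa$ and $\tw(G)>w_1$. Then $c=t$. Moreover, there are a zero wall $W$, a set $S^*$ containing no nail with $\rho_G(S^*)\le t|S^*|$, and $t+1$ nails that have the same neighborhood $Y$ in $G-S^*$, where $|Y|=t$. These nails have distance at least $5$ from one another and from the sides of $W$.
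\end{proposition}

\begin{proof}
Let $N\ge6$ satisfy Lemma~\ref{lem:edges}. Let $\varepsilon$ be the least positive number among $c,c-1,\dots,c-t$, and fix an integer $h>\max\{t,\kappa/\varepsilon\}$. For large $w_1$, the graph $G$ contains a zero wall with an $N$-spaced set $U$ of $2N+4^Nh$ nails.

Let $S^*$ be the union of all repeatable sets that contain no nail. Delete these sets one after another. What remains of each set is repeatable in what remains of the graph. Lemma~\ref{lem:density} therefore gives
\[
\rho_G(S^*)\le c|S^*|,\qquad D(G-S^*)\le D(G)\le\kappa .
\]

By Lemma~\ref{lem:edges}, the edges of $G-S^*$ with an end in $U$ contain no matching of size $N$. Hence a set $Z$ of fewer than $2N$ vertices meets all these edges. In $G-S^*$, every nail of $U\setminus Z$ has all its neighbors in $Z$. So $h$ of these nails have the same neighborhood $Y$. Since $K_{t+1,t+1}$ contains a cycle of length $2t+2$, we have $|Y|\le t$. Deleting the $h$ nails leaves a nonempty free graph, whence
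\[
0\le\kappa-h(c-|Y|).
\]
By the choice of $h$, this forces $c=|Y|=t$.
\end{proof}

From now on, $w=\max\{w_0,w_1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Among the extremal graphs of order $n$, choose $G$ with the fewest distinct vertex neighborhoods. We claim that $\tw(G)\le w$.

Suppose not, and apply Proposition~\ref{prop:twins}. Form $G'$ from $G-S^*$ by adding $|S^*|$ new vertices, each with neighborhood $Y$. A cycle of $G'$ contains at most $t$ vertices with neighborhood $Y$, and $G-S^*$ already has $t+1$ such vertices. So $G'$ has no new cycle length. Since $e(G')\ge e(G)$, it is extremal.

Vertices with equal neighborhoods keep this property in an induced subgraph. Adding the new vertices does not change the number of distinct neighborhoods. However, the $t+1$ nails do not all have the same neighborhood in $G$. If they did, they would form a $K_{t+1,t+1}$ together with one neighbor of each in $W$. Hence $G'$ has fewer distinct neighborhoods than $G$, a contradiction.

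Thus $\ex(n,\mathcal C_L)=\ex_w(n)$ for all $n$. The theorem follows from Lemma~\ref{lem:finite}(i). By Lemma~\ref{lem:density} and $w\ge w_0$, the slope is $c_L=c_w=c$.
\end{proof}

\begin{definition}\label{def:scheme}
A \emph{finite scheme} consists of an integer $w$, a finite set of \emph{states}, a state for each seed, a set of \emph{accepting} states, and a finite list of \emph{rules}. A rule permits G1, or G2 for a specified label, on inputs with specified states, and it gives the state of the output. The scheme \emph{generates} the unlabelled graphs that can be built from the seeds by these rules and end in an accepting state.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Suppose that an extremal graph has treewidth greater than $w$, and apply Proposition~\ref{prop:twins}. Then $c_L=t$. The wall $W$ contains a cycle of residue $0$. Take two of the $t+1$ nails and a vertex $y\in Y$. These nails are joined by a path of $W$ avoiding $y$, which forms a cycle of residue $2$ with $y$. Thus $0,2\notin L$, contrary to the hypothesis. So every extremal graph has treewidth at most $w$.

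Let $p,n_0$ be as in Theorem~\ref{thm:number}. Consider the free $w$-graphs $H$ with $D(H)\le\kappa+cw$. They include the seeds. The state of $H$ consists of its type, its deficit, its order modulo $p$, and $\min\{v(H),n_0\}$. As $c$ is rational, there are finitely many states.

Operation G2 changes neither the order nor the deficit. If G1 is applied to $H_1,H_2$ with $s$ common labels, then its output $H$ satisfies
\begin{equation}\label{eq:glue}
v(H)=v(H_1)+v(H_2)-s,\qquad D(H)=D(H_1)+D(H_2)-c(s-1).
\end{equation}
Also $v(H)\ge\max\{v(H_1),v(H_2)\}$. So the states of the inputs determine whether the output is free with deficit at most $\kappa+cw$, and in that case they determine its state. We take exactly these operations as rules. By Theorem~\ref{thm:number}, the state of an unlabelled graph determines whether it is extremal, and we accept the corresponding states. This scheme is computable, and it generates only extremal graphs.

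Conversely, let $G$ be extremal. Since $\tw(G)\le w$, it can be built from the seeds by G1 and G2. Let $H$ be a $w$-graph occurring in this construction. It is a subgraph of $G$, so it is free. Let $H'$ be obtained from $G$ by deleting the edges and the unlabelled vertices of $H$. If $H'$ has no vertex, then $H=G$. Otherwise $G$ is the edge-disjoint union of $H$ and $H'$, which share $s\le w+1$ vertices. As in \eqref{eq:glue},
\[
D(H)=D(G)-D(H')+c(s-1)\le\kappa+cw .
\]
Hence every step of the construction is permitted, and the scheme generates $G$.
\end{proof}

\section{The 2-connected case}\label{sec:two}

Put $c^*=c^*_{w_0}$ and $\kappa^*=\kappa^*_{w_0}$, as given by Lemma~\ref{lem:finite}(ii).

\begin{lemma}\label{lem:density2}
Let $S$ be a connected repeatable set in a $2$-connected graph $G$, with $|N(S)|\le b$ and $|V(G)\setminus S|\ge2$. Then $\rho_G(S)\le c^*|S|$.
\end{lemma}

\begin{proof}
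We first check that $G\langle S\rangle^n$ is $2$-connected for $n\ge2$. The hypotheses give $|N(S)|\ge2$. After deleting a vertex of $N(S)$, every copy of $S$ is still connected and adjacent to all other vertices of $N(S)$. After deleting a vertex from one copy of $S$, the set $N(S)$ is connected through another copy. Each remaining part of the first copy has a neighbor in $N(S)$, since $G$ is $2$-connected.

We now use induction on $|S|$, with $H=G\langle S\rangle^2$. If $\tw(H)<g(b+3)$, then $\tw(G\langle S\rangle^n)\le w_0$. Hence $n\rho_G(S)\le c^*(n|S|+b)+\kappa^*$ for all $n\ge2$, and the bound follows.

Otherwise choose $S',S_1,\dots,S_r$ as in the proof of Lemma~\ref{lem:density}. By Corollary~\ref{cor:sets}, the graph $H-S'$ is $2$-connected. All these sets avoid $N(S)$, which has at least two vertices. The induction hypothesis therefore applies to $S'$ in $H$ and to each $S_j$ in $H-S'$. The identity in \eqref{eq:split} gives $\rho_G(S)\le c^*|S|$.
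\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We take $c_L^*=c^*$. Lemma~\ref{lem:finite}(ii) supplies infinitely many $2$-connected free graphs with $e(G)\ge c^*v(G)-\kappa^*$.

We prove the upper bound by induction on $v(G)$. It holds when $\tw(G)\le w_0$, by the same lemma. Otherwise Corollary~\ref{cor:sets} gives a nonempty connected repeatable set $S$ such that $|N(S)|\le b$ and $G-S$ is $2$-connected. By induction and Lemma~\ref{lem:density2},
\[
e(G)=e(G-S)+\rho_G(S)\le c^*\bigl(v(G)-|S|\bigr)+\kappa^*+c^*|S|=c^*v(G)+\kappa^* . \qedhere
\]
\end{proof}

\end{document}
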